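\documentclass[reqno]{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ok}{\mathbf{k}}
\newcommand{\OK}{\mathbf{K}}
\newcommand{\am}{\mathbf{a}^{-}}
\newcommand{\ap}{\mathbf{a}^{+}}
\newcommand{\apm}{\mathbf{a}^{\pm}}
\newcommand{\amp}{\mathbf{a}^{\mp}}
\newcommand{\Am}{\mathbf{A}^{-}}
\newcommand{\Ap}{\mathbf{A}^{+}}
\newcommand{\Apm}{\mathbf{A}^{\pm}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\vac}{\mathbf{0}}
\newcommand{\Km}{\mathscr{K}}
\newcommand{\Fm}{\mathscr{F}}
\newcommand{\Nm}{\mathscr{N}}
\newcommand{\alb}{\boldsymbol{\alpha}}
\newcommand{\beb}{\boldsymbol{\beta}}
\newcommand{\gab}{\boldsymbol{\gamma}}
\newcommand{\deb}{\boldsymbol{\delta}}

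\begin{document}

\title[Reflection equation from normal ordering]
{The reflection equation for $q$-boson matrix products\\ from normal ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}

We give an elementary, self-contained proof that the matrix product
$K$ matrices of Kuniba and Pasquier satisfy the reflection equation.
The two sides of the equation are expectation values of words in the
elements of two $4\times 4$ matrices.
These matrices obey the same normal ordering rules,
and the rules determine every expectation value.
One induction covers the trace and all nine admissible choices of
boundary vectors, for any number of sites.
It uses neither the 3D reflection matrix nor quantum affine algebras.

\section{Introduction}

The reflection equation \cite{Ch,Sk} is the condition for factorized
scattering on a half line. We consider it in the form
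\begin{align}\label{re}
S_{12}(x/y)K_2(x)S_{21}(xy)K_1(y)
=K_1(y)S_{12}(xy)K_2(x)S_{21}(x/y).
\end{align}
Here $K(z)$ acts on a vector space ${\bf V}$, $S(z)$ acts on
${\bf V}\otimes{\bf V}$, and the subscripts indicate tensor components.
In particular $S_{21}=PS_{12}P$, where $P$ is the flip.

Kuniba and Pasquier \cite{KP1} found ten families of solutions with
${\bf V}=(\C^2)^{\otimes n}$.
Each element of their $K(z)$ is a product of $n$ $q$-boson operators,
evaluated by a trace or between two boundary vectors.
The partners $S(z)$, built in the same way in \cite{BS,KS}, are the
$R$ matrices of the antisymmetric tensor representations of type
$A^{(1)}_{n-1}$ and of the spin representations of types
$B^{(1)}_n$, $D^{(1)}_n$ and $D^{(2)}_{n+1}$.

Two routes to (\ref{re}) for these matrices are in the literature.
The original one \cite{KP1} starts from the one-site versions $T$ and $T'$
of the two sides, which are $4\times4$ matrices of operators on four Fock
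spaces, and from an invertible operator $\Km$ such that
\begin{align}\label{qre}
T\Km=\Km T'.
\end{align}
This {\em 3D $\Km$} was obtained in \cite{KO} from Soibelman's
representation theory of quantized coordinate rings \cite{So}.
It settles the trace case.
The other nine cases also need $\Km$ to fix the boundary vectors,
which was conjectured in \cite{KP1} and proved in \cite[App.~B]{KP2}.
The second route, due to Kuniba, Okado and Yoneyama \cite{KOY},
identifies $S(z)$ and $K(z)$ with intertwiners of a quantum affine algebra
and of an Onsager coideal, and appeals to the irreducibility of a tensor
product over the coideal.
A general construction of $K$ matrices from coideals, through universal
$K$ matrices, is given in \cite{AV}.

Our aim is to prove (\ref{re}) in all ten cases directly from the
$q$-boson relations. Give the $(i,j)$ elements of $T$ and $T'$
$(0\le i,j\le 3)$ the degree $3-i-j$.
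The expectation value of a word in these elements can be computed by
three rules. First sort the letters by decreasing degree.
Next, a letter of positive degree at the left end, or of negative degree
at the right end, lets one pass to a lower level of the Fock space.
Finally, a letter of degree zero at the left end is a scalar,
up to a term to which the second rule applies.
The rules are the same for $T$ and $T'$, and so the two sides of (\ref{re}) agree.
No intertwiner $\Km$ has to be constructed, no module has to be shown
irreducible, and no proportionality constant has to be computed.

Several of the ingredients are borrowed.
The matrices $T,T'$ and their concatenation come from \cite{KP1}.
The sorting rule is a consequence of the $RTT$ relation of
$A_q(sp_4)$ \cite{RTF,KO}.
Ordering relative to the antidiagonal and the diagonal action of the
corner minors belong to the highest weight theory of \cite{So};
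see also \cite{KOYa}.
The difference equations for the boundary vectors are those of
\cite{KS,KP1,KP2}.
Evaluating a matrix product from bulk and boundary relations alone is the
method of Derrida, Evans, Hakim and Pasquier \cite{DEHP}.
What we add is the linear boundary rule in Lemma \ref{le:bd} and the
induction in Proposition \ref{pr:main}, which applies these ideas to the
expectation values themselves.
The references serve for attribution only: every relation we use is proved below.

\vspace{0.2cm}
Section \ref{sec:mp} defines the matrix products, states the theorem
and rewrites it in terms of $T$ and $T'$.
Section \ref{sec:rel} derives the rules, and
Section \ref{sec:red} carries out the induction.
Section \ref{sec:end} contains some remarks.
In Appendix \ref{app:K}, which the proof does not use,
we recover (\ref{qre}) and the invariance of the boundary vectors as consequences.

We take $q\in\C^\times$ not a root of unity, fix $q^{1/2}$,
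and write $(q)_m=\prod_{j=1}^m(1-q^j)$.

\section{Matrix product $S$ and $K$ matrices}\label{sec:mp}

\subsection{$q$-bosons and local matrices}

The conventions are those of \cite{KP1}.
On the Fock space $F_q=\bigoplus_{m\ge0}\C|m\rangle$, with the bilinear form
$\langle m|m'\rangle=(q^2)_m\delta_{m,m'}$, set
\[
\ap|m\rangle=|m+1\rangle,\quad
\am|m\rangle=(1-q^{2m})|m-1\rangle,\quad
\h|m\rangle=m|m\rangle,\quad \ok=q^{\h+1/2}.
\]
The operators $\ap$ and $\am$ are mutually adjoint, and
\begin{align}\label{qb}
\ok\,\apm=q^{\pm1}\apm\ok,\qquad \apm\amp=1-q^{\mp1}\ok^2.
\end{align}
Replacing $q$ by $q^2$ gives $F_{q^2}$ and the operators $\Apm$ and
$\OK=q^{2\h+1}$. With $V=\C v_0\oplus\C v_1$, the local matrices
on $V\otimes V$ and $V$ are
\begin{align}\label{LK}
L=(L^{\gamma,\delta}_{\alpha,\beta})=
\begin{pmatrix}1&0&0&0\\0&\OK&\Am&0\\0&\Ap&-\OK&0\\0&0&0&1\end{pmatrix},
\qquad
K=(K^\beta_\alpha)=\begin{pmatrix}\ap&-\ok\\ \ok&\am\end{pmatrix}.
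\end{align}
Upper indices label rows, and pairs are ordered as $00,01,10,11$.
For the nonzero elements one sees that
\begin{align}\label{shift}
L^{\gamma,\delta}_{\alpha,\beta}\ \text{shifts $\h$ by}\
\beta-\delta=\gamma-\alpha,\qquad
K^\beta_\alpha\ \text{shifts $\h$ by}\ 1-\alpha-\beta.
\end{align}

\subsection{Trace and boundary vectors}

For $s,k\in\{1,2\}$ the boundary vectors of $F_{q^2}$ and $F_q$ are the formal sums
\[
|\chi_s\rangle=\sum_{m\ge0}\frac{|sm\rangle}{(q^{2s^2})_m},\qquad
|\eta_k\rangle=\sum_{m\ge0}\frac{|km\rangle}{(q^{k^2})_m}.
\]
The bras $\langle\chi_s|$ and $\langle\eta_k|$ have the same coefficients.
Comparing coefficients gives
\begin{equation}\label{bv}
\begin{aligned}
\apm|\eta_1\rangle&=(1\mp q^{\mp1/2}\ok)|\eta_1\rangle,&\qquad
\ap|\eta_2\rangle&=\am|\eta_2\rangle,\\
\Apm|\chi_1\rangle&=(1\mp q^{\mp1}\OK)|\chi_1\rangle,&
\Ap|\chi_2\rangle&=\Am|\chi_2\rangle.
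\end{aligned}
\end{equation}
Choose functionals $\psi$ and $\phi$, on operators on $F_{q^2}$ and $F_q$
respectively, in one of the following ten ways:
\begin{align}
&\psi=\mathrm{Tr},\qquad \phi=\mathrm{Tr};\label{tr}\\
&\psi=\langle\chi_s|\cdot|\chi_{s'}\rangle,\qquad
\phi=\langle\eta_k|\cdot|\eta_{k'}\rangle
\qquad(1\le s\le k\le2,\ \ 1\le s'\le k'\le2).\label{bd}
\end{align}
Let ${\bf V}=V^{\otimes n}$, with basis labeled by
$\alb=(\alpha_1,\ldots,\alpha_n)\in\{0,1\}^n$, and define
\begin{align}\label{SK}
S(z)^{\gab,\deb}_{\alb,\beb}
=\psi\bigl(z^{\h}L^{\gamma_1,\delta_1}_{\alpha_1,\beta_1}\cdots
L^{\gamma_n,\delta_n}_{\alpha_n,\beta_n}\bigr),\qquad
K(z)^{\beb}_{\alb}
=\phi\bigl(z^{\h}K^{\beta_1}_{\alpha_1}\cdots K^{\beta_n}_{\alpha_n}\bigr).
\end{align}
By (\ref{shift}) these are well defined formal power series in $z$.
Up to normalization they are the pairs
$(S^{\mathrm{tr}},K^{\mathrm{tr}})$ and $(S^{s,s'},K^{k,k'})$ of \cite{KP1}.

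\begin{theorem}\label{th:main}
For every $n\ge1$ and each choice in {\rm (\ref{tr})} and {\rm (\ref{bd})},
the matrices {\rm (\ref{SK})} satisfy the reflection equation {\rm (\ref{re})}
as power series in $x/y$ and $y$.
The same holds for the normalized matrices of \cite{KP1}.
\end{theorem}

\subsection{Concatenation}

Let $W=V\otimes V$, with the basis $w_0,\ldots,w_3$ given by
$w_{\alpha+2\beta}=v_\alpha\otimes v_\beta$.
In this basis the crossing $C=LP$ and the mirror $M=K\otimes1$ read
\begin{align}\label{CM}
C=\begin{pmatrix}1&0&0&0\\0&\Ap&-\OK&0\\0&\OK&\Am&0\\0&0&0&1\end{pmatrix},
\qquad
M=\begin{pmatrix}\ap&-\ok&0&0\\ \ok&\am&0&0\\0&0&\ap&-\ok\\0&0&\ok&\am\end{pmatrix}.
\end{align}
Note that the middle block of $C$ is $K$ with $q$ replaced by $q^2$.
Label the factors of
$\Fm=F_{q^2}\otimes F_q\otimes F_{q^2}\otimes F_q$ by $3,4,5,6$ and set
\[
T=C^{(3)}M^{(4)}C^{(5)}M^{(6)},\qquad T'=M^{(6)}C^{(5)}M^{(4)}C^{(3)},
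\]
where a superscript names the Fock space on which the elements act.
Transposing $C$ or $M$ multiplies its $(i,j)$ element by $(-1)^{i+j}$,
and operators on different Fock spaces commute. Hence
\begin{align}\label{TT}
T'_{ij}=(-1)^{i+j}T_{ji}\qquad(0\le i,j\le3).
\end{align}
We also put
\begin{gather*}
\dd_1=\h_3+\h_4+\h_5,\qquad \dd_2=\h_4+2\h_5+\h_6,\\
Z=(x/y)^{\h_3}x^{\h_4}(xy)^{\h_5}y^{\h_6}=(x/y)^{\dd_1}y^{\dd_2},\qquad
\varphi=\psi\otimes\phi\otimes\psi\otimes\phi.
\end{gather*}
Thus $\varphi$ is either the trace over $\Fm$ or
$\langle\Xi_{s,k}|\cdot|\Xi_{s',k'}\rangle$, where
$\Xi_{s,k}=\chi_s\otimes\eta_k\otimes\chi_s\otimes\eta_k$.

With $\check S=SP$, equation (\ref{re}) takes the form
\[
\check S(x/y)K_1(x)\check S(xy)K_1(y)=K_1(y)\check S(xy)K_1(x)\check S(x/y).
\]
Identify ${\bf V}\otimes{\bf V}$ with $W^{\otimes n}$ site by site.
The elements of $\check S(z)$ and $K_1(z)$ are then
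$\psi(z^{\h}C_{i_1j_1}\cdots C_{i_nj_n})$ and
$\phi(z^{\h}M_{i_1j_1}\cdots M_{i_nj_n})$.
Assign the Fock spaces $3,4,5,6$ to the factors with arguments $x/y,x,xy,y$
and multiply out. This turns (\ref{re}) into
\begin{align}\label{goal}
\varphi\bigl(Z\,T_{i_1j_1}\cdots T_{i_nj_n}\bigr)
=\varphi\bigl(Z\,T'_{i_1j_1}\cdots T'_{i_nj_n}\bigr)
\qquad\text{for all }i_1,j_1,\ldots,i_n,j_n.
\end{align}

\section{Relations common to $T$ and $T'$}\label{sec:rel}

In this section $X$ stands for either $T$ or $T'$.
{\em The coefficients in every relation below are the same for the two choices.}

\subsection{Weight conservation}

For $\mu=(\mu_1,\mu_2)\in\Z^2$ write $|\mu|=\mu_1+\mu_2$.

\begin{lemma}\label{le:wt}
The operator $X_{ij}$ shifts $(\dd_1,\dd_2)$ by a vector
$\lambda_{ij}\in\Z^2$ with $|\lambda_{ij}|=3-i-j$.
If $i+j=3$, then $\lambda_{ij}=0$.
\end{lemma}

\begin{proof}
Let $j=\alpha+2\beta$ and $i=\alpha''+2\beta''$.
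A term of $T_{ij}$ corresponds to a path
\[
(\alpha,\beta)\xrightarrow{M^{(6)}}(\alpha',\beta)
\xrightarrow{C^{(5)}}(\gamma,\delta)
\xrightarrow{M^{(4)}}(\gamma',\delta)
\xrightarrow{C^{(3)}}(\alpha'',\beta'').
\]
By (\ref{shift}) it shifts $\dd_1=\h_3+\h_4+\h_5$ and
$\dd_2-\dd_1=\h_6+\h_5-\h_3$ respectively by
\begin{align*}
(\gamma'-\beta'')+(1-\gamma-\gamma')+(\gamma-\beta)&=1-\beta-\beta'',\\
(1-\alpha-\alpha')+(\alpha'-\delta)-(\alpha''-\delta)&=1-\alpha-\alpha''.
\end{align*}
This proves the claims for $T$.
The shifts are symmetric in $i$ and $j$, so by (\ref{TT}) they are the same for $T'$.
\end{proof}

We call $3-i-j$ the {\em degree} of $X_{ij}$.

\subsection{Exchange relation}

\begin{lemma}\label{le:ex}
If $i+j>i'+j'$, then $X_{ij}X_{i'j'}$ is a linear combination of products
$X_{ab}X_{cd}$ with $a+b<i+j$.
\end{lemma}

\begin{proof}
For a matrix $G$ of operators define $G^{[2]}$ by
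$G^{[2]}_{ab,cd}=G_{ac}G_{bd}$.
We construct a numerical matrix $R$ that commutes with $M^{[2]}$ and $C^{[2]}$.
(It is the constant $R$ matrix of $sp_4$ \cite{RTF} in a suitable gauge.)

Put $\omega=q\,v_0\otimes v_1-v_1\otimes v_0$.
In components, each of the equations $K^{[2]}\omega=\omega$ and
$\omega^{t}K^{[2]}=\omega^{t}$ is the list of four relations (\ref{qb}).
So $K^{[2]}$ commutes with $E=\omega\omega^{t}$.
Write operators on $W\otimes W$ in blocks, grouping the basis vectors
$w_{\alpha+2\beta}\otimes w_{\alpha'+2\beta'}$ by
$(\beta,\beta')=00,01,10,11$.
Each block acts on $v_\alpha\otimes v_{\alpha'}$.
With $\epsilon=1-q^2$, define the symmetric matrix
\[
R=\begin{pmatrix}
1-E&0&0&0\\
0&\epsilon(1+q^2E)&q(1-E)&0\\
0&q(1-E)&0&0\\
0&0&0&1-E
\end{pmatrix}.
\]
It commutes with $M^{[2]}=\mathrm{diag}(K^{[2]},K^{[2]},K^{[2]},K^{[2]})$.

In terms of $w_{ab}=w_a\otimes w_b$, the same matrix is given by
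\[
Rw_{aa}=w_{aa};\qquad
Rw_{ab}=q\,w_{ba}+\epsilon\,w_{ab},\quad Rw_{ba}=q\,w_{ab}
\quad(a<b,\ a+b\ne3),
\]
and on the remaining vectors $w_{03},w_{12},w_{21},w_{30}$ by
\[
\begin{pmatrix}
\epsilon(1+q^4)&-\epsilon q^3&\epsilon q&q^2\\
-\epsilon q^3&1-q^4&q^2&0\\
\epsilon q&q^2&0&0\\
q^2&0&0&0
\end{pmatrix}.
\]
Let $U=\C w_1\oplus\C w_2$ and $U_0=\C w_0\oplus\C w_3$.
On $(w_a\otimes U)\oplus(U\otimes w_a)$, for $a=0$ or $3$,
the matrix $C^{[2]}$ consists of two copies of the middle block of $C$,
while $R$ has scalar blocks. So they commute there.
The rest of $W\otimes W$ is $(U_0\otimes U_0)\oplus(U\otimes U)$.
On the first summand $C^{[2]}$ is the identity.
On the second it fixes $\Omega=q^2w_{12}-w_{21}$ and $\Omega^t$,
by the property of $\omega$ with $q$ replaced by $q^2$.
The diagonal block of $R$ on $U\otimes U$ is $1-\Omega\Omega^t$,
and its two off-diagonal blocks are $-\epsilon q\,\Omega w_{03}^t$ and the transpose.
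Thus $R$ commutes with $C^{[2]}$.

The four factors of $X$ act on different Fock spaces, so $X^{[2]}$ is the
corresponding product of copies of $C^{[2]}$ and $M^{[2]}$.
Therefore $RX^{[2]}=X^{[2]}R$, and in particular
\begin{align}\label{rtt}
\sum_{a,b}R_{i'i,ab}\,X_{aj}X_{bj'}=\sum_{a,b}X_{i'a}X_{ib}\,R_{ab,jj'}.
\end{align}
The formulas above show that $Rw_{cd}$ is a nonzero multiple of $w_{dc}$
plus a combination of the $w_{ab}$ with $a<d$.
As $R$ is symmetric, the left side of (\ref{rtt}) is a nonzero multiple of
$X_{ij}X_{i'j'}$ plus terms with $a+j<i+j$.
On the right side only terms with $i'+a\le i'+j'<i+j$ occur.
\end{proof}

\subsection{Antidiagonal elements}

\begin{lemma}\label{le:anti}
One has $X_{30}=-X_{03}=q^{\dd_2+2}$ and
\[
q^{\dd_2+1}X_{12}=q^{2\dd_1+3}-X_{02}X_{13},\qquad
-q^{\dd_2+1}X_{21}=q^{2\dd_1+3}-X_{20}X_{31}.
\]
\end{lemma}

\begin{proof}
By (\ref{TT}), passing from $T$ to $T'$ permutes these relations,
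so we may take $X=T$. Write $T=YM^{(6)}$. From (\ref{CM}),
\[
Y_{03}=Y_{30}=0,\qquad Y_{02}=Y_{31}=\ok_4\OK_5,\qquad Y_{13}=Y_{20}=\OK_3\ok_4.
\]
The two off-diagonal blocks of $T$ are therefore
\begin{align*}
\begin{pmatrix}T_{02}&T_{03}\\T_{12}&T_{13}\end{pmatrix}
&=\begin{pmatrix}Y_{02}\ap_6&-Y_{02}\ok_6\\
Y_{12}\ap_6+Y_{13}\ok_6&-Y_{12}\ok_6+Y_{13}\am_6\end{pmatrix},\\
\begin{pmatrix}T_{20}&T_{21}\\T_{30}&T_{31}\end{pmatrix}
&=\begin{pmatrix}Y_{20}\ap_6+Y_{21}\ok_6&-Y_{20}\ok_6+Y_{21}\am_6\\
Y_{31}\ok_6&Y_{31}\am_6\end{pmatrix}.
\end{align*}
Thus $T_{30}=-T_{03}=\ok_4\OK_5\ok_6=q^{\dd_2+2}$.
Applying (\ref{qb}) in the space $6$ gives
\[
T_{02}T_{13}-q^{-1}T_{03}T_{12}=Y_{02}Y_{13},\qquad
T_{20}T_{31}-q^{-1}T_{21}T_{30}=Y_{20}Y_{31}.
\]
Both right sides equal $\OK_3\ok_4^2\OK_5=q^{2\dd_1+3}$,
and $T_{21}$ commutes with $\dd_2$ by Lemma \ref{le:wt}.
\end{proof}

\subsection{Boundary relations}

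The next lemma is needed only for the choices (\ref{bd}).

\begin{lemma}\label{le:bd}
Let $\Xi=\Xi_{s,k}$ with $1\le s\le k\le2$.
There are constants $c^{ab}_{ij}$ and $\tilde c^{\,ab}_{ij}$ such that
\begin{align*}
X_{ij}|\Xi\rangle&=\sum_{a+b\le3}c^{ab}_{ij}\,X_{ab}|\Xi\rangle\qquad(i+j>3),\\
\langle\Xi|X_{ij}&=\sum_{a+b\ge3}\tilde c^{\,ab}_{ij}\,\langle\Xi|X_{ab}\qquad(i+j<3).
\end{align*}
\end{lemma}

\begin{proof}
The adjoint of the $(i,j)$ element of $C$ or $M$ is $(-1)^{i+j}$ times its
$(3-i,3-j)$ element. The same is then true of $X$,
so the second relation is the adjoint of the first.

Suppose $s=k=2$. By (\ref{bv}), each element of $C$ or $M$ acts on its
boundary vector in the same way as its adjoint.
Hence $X_{ij}|\Xi\rangle=(-1)^{i+j}X_{3-i,3-j}|\Xi\rangle$, as required.

Suppose $s=1$. By (\ref{bv}),
\begin{align}\label{r}
(\am-\ap)|\eta_k\rangle=(r+r^{-1})\,\ok|\eta_k\rangle
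\end{align}
for two distinct values of $r$, namely $q^{\pm1/2}$ if $k=1$ and
$\pm\sqrt{-1}$ if $k=2$.
For either value let $\xi_r=(1,\,-r,\,r/q,\,-r^2/q)^t$.
Then (\ref{bv}) and (\ref{r}) give
\[
C\xi_r|\chi_1\rangle=\xi_r|\chi_1\rangle,\qquad
M\xi_r|\eta_k\rangle=\xi_r\,(\ap+r\ok)|\eta_k\rangle,
\]
and consequently
\begin{align}\label{eig}
X\xi_r|\Xi\rangle=\xi_r\,(\ap_4+r\ok_4)(\ap_6+r\ok_6)|\Xi\rangle.
\end{align}
For a complex $4\times4$ matrix $N$ put $N'_{ij}=(-1)^{i+j}N_{ji}$.
Let $\Nm$ be the vector space of those $N$ for which both vectors $\xi_r$
are eigenvectors of $N$ and of $N'$.
Expand the matrix $(X_{ij}|\Xi\rangle)$ in the standard basis of $\Fm$.
By (\ref{TT}) and (\ref{eig}), all the coefficient matrices lie in $\Nm$.
So it suffices to show that, on $\Nm$, every element $N_{ij}$ is a linear
function of the $N_{ab}$ with $a+b\le3$.
Equivalently, we must show that $N\in\Nm$ is zero when these $N_{ab}$ are zero.

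Row $0$ of such an $N$ vanishes, so both eigenvalues are $0$.
Rows $1$ and $2$ are supported in the last two columns.
The corresponding components $(r/q)(1,-r)$ of the two vectors $\xi_r$ are
linearly independent, so these rows vanish too.
The same argument for $N'$ disposes of columns $0,1,2$ of $N$.
Only $N_{33}$ is left, and it vanishes because $N\xi_r=0$.
\end{proof}

\section{Proof of the reflection equation}\label{sec:red}

\subsection{Normal ordering}

For $\mu\in\Z^2$ let $\Pi_\mu$ be the projection of $\Fm$ onto the weight space
$(\dd_1,\dd_2)=\mu$. It has finite rank and is zero unless $\mu\in\Z_{\ge0}^2$.
Introduce sixteen letters $t_{ij}$, of degree $3-i-j$.
For a word $f$ in these letters let $f(X)$ be the result of substituting
$X_{ij}$ for $t_{ij}$, and set
\[
D_{\mu,\nu}(f)=\varphi\bigl(\Pi_\mu\,(f(T)-f(T'))\,\Pi_\nu\bigr).
\]
This is a finite sum.

\begin{proposition}\label{pr:main}
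$D_{\mu,\nu}(f)=0$ for all $\mu,\nu$ and all words $f$.
\end{proposition}

\begin{proof}
Suppose not, and fix $(\mu,\nu)$ with $|\mu|+|\nu|$ minimal such that
$D_{\mu,\nu}$ is nonzero on some word. We first claim:
\begin{itemize}
\item[$(*)$] $D_{\mu,\nu}$ vanishes on every word, of any length, that begins with
a letter of positive degree or ends with a letter of negative degree.
\end{itemize}
In the trace case $\mu=\nu$. Lemma \ref{le:wt} and the cyclicity of the trace give,
for any word $g$,
\[
D_{\mu,\mu}(t_{ij}g)=D_{\mu-\lambda_{ij},\,\mu-\lambda_{ij}}(g\,t_{ij}),\qquad
D_{\mu,\mu}(g\,t_{ij})=D_{\mu+\lambda_{ij},\,\mu+\lambda_{ij}}(t_{ij}g).
\]
In the boundary vector case, note that by Lemma \ref{le:wt} the operator
$\Pi_\mu f(X)\Pi_\nu$ is zero unless $f$ shifts the weight by $\mu-\nu$,
and then either projection may be dropped.
So Lemma \ref{le:bd}, applied to $\Xi_{s,k}$ and to $\Xi_{s',k'}$, gives
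\begin{align*}
D_{\mu,\nu}(t_{ij}g)&=\sum_{a+b\ge3}\tilde c^{\,ab}_{ij}\,
D_{\mu-\lambda_{ij}+\lambda_{ab},\,\nu}(t_{ab}g)\qquad(i+j<3),\\
D_{\mu,\nu}(g\,t_{ij})&=\sum_{a+b\le3}c^{ab}_{ij}\,
D_{\mu,\,\nu+\lambda_{ij}-\lambda_{ab}}(g\,t_{ab})\qquad(i+j>3).
\end{align*}
For the words described in $(*)$, all the right sides have a smaller value of
$|\mu|+|\nu|$ and therefore vanish. This proves $(*)$.

Among the shortest words with $D_{\mu,\nu}(f)\ne0$, choose an $f$ whose
sequence of degrees is lexicographically largest.
It is not empty, since $D_{\mu,\nu}(1)=0$.

The degrees in $f$ weakly decrease from left to right.
Otherwise Lemma \ref{le:ex}, applied to an adjacent pair of increasing degrees,
would express $D_{\mu,\nu}(f)$ through words of the same length with
lexicographically larger degree sequences.
By $(*)$ the first degree is at most $0$ and the last is at least $0$.
Hence all the letters of $f$ have degree $0$.

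Write $f=t_{ij}g$, where $i+j=3$, and apply Lemma \ref{le:anti} to the first letter.
Next to $\Pi_\mu$ the operators $\dd_1,\dd_2$ become scalars.
So $D_{\mu,\nu}(f)$ is a linear combination of
\[
D_{\mu,\nu}(g),\qquad D_{\mu,\nu}(t_{02}t_{13}g),\qquad D_{\mu,\nu}(t_{20}t_{31}g).
\]
The first vanishes because $g$ is shorter than $f$.
The other two vanish by $(*)$. This is a contradiction.
\end{proof}

For $f=t_{i_1j_1}\cdots t_{i_nj_n}$, the coefficient of
$(x/y)^{\mu_1}y^{\mu_2}$ in the difference of the two sides of (\ref{goal})
is $D_{\mu,\nu}(f)$ with $\nu=\mu-\lambda_{i_1j_1}-\cdots-\lambda_{i_nj_n}$.
Thus (\ref{goal}) holds, and the first assertion of Theorem \ref{th:main} is proved.

\subsection{Normalization}

In \cite{KP1} the matrices (\ref{SK}) are multiplied by scalar functions of $z$.
Overall factors cancel from (\ref{re}), but in two cases the factors
depend on a sector. Let ${\bf V}_l\subset{\bf V}$ be spanned by the basis vectors with
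$\alpha_1+\cdots+\alpha_n=l$.

In the trace case, (\ref{shift}) shows that $S(z)$ preserves
${\bf V}_l\otimes{\bf V}_m$ and that $K(z)$ maps ${\bf V}_l$ to ${\bf V}_{n-l}$.
The normalizing factors on these sectors have the form
$\varrho_{|l-m|}(z)$ and $\kappa_l(z)$.
On ${\bf V}_l\otimes{\bf V}_m$ each side of (\ref{re}) is then multiplied by
\[
\varrho_{|l-m|}(x/y)\,\varrho_{|n-l-m|}(xy)\,\kappa_m(x)\,\kappa_l(y).
\]
The other case is $s=s'=k=k'=2$, where the same argument applies with
the sector labels read modulo $2$.
This completes the proof of Theorem \ref{th:main}.
The identity of power series is also an identity of the rational functions
of which the normalized elements are the expansions.

\section{Concluding remarks}\label{sec:end}

We have derived the reflection equation for
$(S^{\mathrm{tr}},K^{\mathrm{tr}})$ and for the nine pairs
$(S^{s,s'},K^{k,k'})$ from the $q$-boson relations (\ref{qb}) and the
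difference equations (\ref{bv}).
The number of sites enters only as the length of a word, and the choice of
functional only through the claim $(*)$. We add two remarks.

(i) When $s=1$, the proof uses no property of $\eta_k$ other than (\ref{r}).
For any $r\ne0,\pm1$ that equation has the solution $\sum_m c_m|m\rangle$ given by
\[
c_{-1}=0,\qquad c_0=1,\qquad
(1-q^{2m+2})c_{m+1}=c_{m-1}+(r+r^{-1})q^{m+1/2}c_m.
\]
So (\ref{re}) remains true for the matrices (\ref{SK}) if, at an end where
$S(z)$ has the vector $\chi_1$, this solution is used in $K(z)$.
In particular the four $K$ matrices attached to $S^{1,1}$
belong to one two-parameter family of solutions.

(ii) Proposition \ref{pr:main} depends only on the form of
Lemmas \ref{le:wt}--\ref{le:bd}.
It would be interesting to know whether a linear relation like
Lemma \ref{le:bd} holds for the boundary vectors of the $G_2$ reflection
equation studied in \cite{Ku}.

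\appendix
\section{The 3D $\Km$ as a consequence}\label{app:K}

The two facts on which the 3D approach rests, due to \cite{KO,KP1} and
\cite{KP2} respectively, follow from Proposition \ref{pr:main}.
Let $|\vac\rangle$ be the vacuum of $\Fm$.

\begin{proposition}
There is an invertible, weight preserving operator $\Km$ on $\Fm$ with
$\Km|\vac\rangle=|\vac\rangle$ and $T\Km=\Km T'$.
It fixes $|\Xi_{s,k}\rangle$ and $\langle\Xi_{s,k}|$ for $1\le s\le k\le2$.
\end{proposition}

\begin{proof}
Among the elements of negative degree are
\begin{gather*}
T_{31}=\ok_4\OK_5\am_6,\qquad
T_{33}=\am_4\am_6-\ok_4\Am_5\ok_6,\qquad
T_{32}=\am_4\ok_6+\ok_4\Am_5\ap_6,\\
T_{22}=\Am_3\ap_4\Am_5\ap_6-\OK_3\am_4\OK_5\ap_6-\Am_3\ok_4\ok_6.
\end{gather*}
A vector killed by these four is killed, in turn, by
$\am_6,\Am_5,\am_4,\Am_3$, so it is a multiple of $|\vac\rangle$.
Thus every nonzero weight vector is sent to a nonzero multiple of
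$|\vac\rangle$ by some word in the $T_{ij}$.
It follows that the bras $\langle\vac|g(T)$ span the dual of each weight space.
Taking adjoints as in Lemma \ref{le:bd}, we see that the kets
$f(T)|\vac\rangle$ span $\Fm$. By (\ref{TT}) both statements hold for $T'$ as well.

Proposition \ref{pr:main} with $\mu=\nu=0$ says that
\[
\langle\vac|g(T)f(T)|\vac\rangle=\langle\vac|g(T')f(T')|\vac\rangle.
\]
Hence $\Km f(T')|\vac\rangle=f(T)|\vac\rangle$ defines an invertible,
weight preserving operator. It satisfies $T\Km=\Km T'$ and
$\langle\vac|g(T)\Km=\langle\vac|g(T')$.
For $\Xi=\Xi_{s,k}$, the cases $\mu=0$ and $\nu=0$ of
Proposition \ref{pr:main} now read
\[
\langle\vac|g(T)|\Xi\rangle=\langle\vac|g(T)\Km|\Xi\rangle,\qquad
\langle\Xi|\Km f(T')|\vac\rangle=\langle\Xi|f(T')|\vac\rangle.
\]
Since $f$ and $g$ are arbitrary, $\Km|\Xi\rangle=|\Xi\rangle$ and
$\langle\Xi|\Km=\langle\Xi|$.
\end{proof}

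\begin{thebibliography}{99}

\bibitem{AV}
A.~Appel and B.~Vlaar,
Trigonometric K-matrices for finite-dimensional representations of
quantum affine algebras, arXiv:2203.16503.

\bibitem{BS}
V.~V.~Bazhanov and S.~M.~Sergeev,
Zamolodchikov's tetrahedron equation and hidden structure of quantum groups,
J. Phys. A {\bf 39} (2006) 3295--3310.

\bibitem{Ch}
I.~V.~Cherednik,
Factorizing particles on a half-line and root systems,
Theor. Math. Phys. {\bf 61} (1984) 977--983.

\bibitem{DEHP}
B.~Derrida, M.~R.~Evans, V.~Hakim and V.~Pasquier,
Exact solution of a 1D asymmetric exclusion model using a matrix formulation,
J. Phys. A {\bf 26} (1993) 1493--1517.

\bibitem{Ku}
A.~Kuniba,
Matrix product solutions to the $G_2$ reflection equation, arXiv:1804.04305.

\bibitem{KO}
A.~Kuniba and M.~Okado,
Tetrahedron and 3D reflection equations from quantized algebra of functions,
J. Phys. A {\bf 45} (2012) 465206, arXiv:1208.1586.

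\bibitem{KOYa}
A.~Kuniba, M.~Okado and Y.~Yamada,
A common structure in PBW bases of the nilpotent subalgebra of
$U_q(\mathfrak g)$ and quantized algebra of functions,
SIGMA {\bf 9} (2013) 049.

\bibitem{KOY}
A.~Kuniba, M.~Okado and A.~Yoneyama,
Reflection $K$ matrices associated with an Onsager coideal of
$U_p(A^{(1)}_{n-1})$, $U_p(B^{(1)}_n)$, $U_p(D^{(1)}_n)$ and $U_p(D^{(2)}_{n+1})$,
J. Phys. A {\bf 52} (2019) 375202, arXiv:1904.05653.

\bibitem{KP1}
A.~Kuniba and V.~Pasquier,
Matrix product solutions to the reflection equation from three dimensional
integrability, J. Phys. A {\bf 51} (2018) 255204, arXiv:1802.09164.

\bibitem{KP2}
A.~Kuniba and V.~Pasquier,
Quantum spin chains from Onsager algebras and reflection $K$-matrices,
Nucl. Phys. B {\bf 949} (2019) 114792, arXiv:1907.07881.

\bibitem{KS}
A.~Kuniba and S.~Sergeev,
Tetrahedron equation and quantum $R$ matrices for spin representations of
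$B^{(1)}_n$, $D^{(1)}_n$ and $D^{(2)}_{n+1}$,
Commun. Math. Phys. {\bf 324} (2013) 695--713.

\bibitem{RTF}
N.~Yu.~Reshetikhin, L.~A.~Takhtadzhyan and L.~D.~Faddeev,
Quantization of Lie groups and Lie algebras,
Leningrad Math. J. {\bf 1} (1990) 193--225.

\bibitem{Sk}
E.~K.~Sklyanin,
Boundary conditions for integrable quantum systems,
J. Phys. A {\bf 21} (1988) 2375--2389.

\bibitem{So}
Y.~S.~Soibelman,
Algebra of functions on a compact quantum group and its representations,
Leningrad Math. J. {\bf 2} (1991) 161--178.

\end{thebibliography}

\end{document}
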